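\documentclass{epl2}
\usepackage{amsmath,amssymb}

\title{A Criterion for Topology-Induced Inverse Phase Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{A Criterion for Topology-Induced Inverse Phase Transitions}
\institute{}

\abstract{A ferromagnet melts inversely when it loses its order on cooling.
We prove that the Blume-Capel model on a supercritical random graph, whose
degree distribution has a finite third moment, does so if and only if the
non-zero degrees are not all equal. On scale-free graphs it does so if and
only if the exponent exceeds three. Degree correlations are not needed, but
they can make the reentrant window arbitrarily wide. On any graph, order is
impossible at all temperatures once the chemical potential reaches half the
spectral radius.}

\begin{document}
\maketitle

\section{Introduction}
The degree distribution of a sparse network often decides which collective
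phases the network can sustain. A broad distribution shifts critical points,
changes critical exponents and may remove a transition altogether
\cite{dgm}. It can also reverse the usual sequence of phases, so that a
system orders on cooling and then melts on further cooling.

In spin models such inverse transitions are usually obtained by giving extra
degeneracy to the interacting states \cite{ss}. De Martino, Bradde,
Dall'Asta and Marsili \cite{source} found that topology can play the same
role. Using the Curie-Weiss and Bethe-Peierls approximations and simulations,
they observed a reentrance in the Blume-Capel (BC) ferromagnet on some
scale-free and bimodal random graphs, enhanced by disassortative mixing.
Reentrance was later reported in related spin-1 models on networks
\cite{kim,beg}. Azhari and Yu \cite{ay} found it by simulation on three
decorated lattices. They explained it by comparing the cheapest single-spin
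excitations of the ordered and empty states, and suggested that every
non-regular lattice is reentrant. These arguments are numerical or
heuristic. To our knowledge, it has not been proved that the effect occurs on
any random graph, nor determined how much heterogeneity it requires.

Here we show, without approximations, that for a finite third moment any
amount of heterogeneity is enough and that some is necessary. In particular,
the Erd\H{o}s-R\'enyi graph melts inversely for every mean degree larger
than one. The mechanism is the one proposed in \cite{ay}, an instance of the
selection of a ground state by its low-energy excitations \cite{bs}. On a
random graph three further problems must be solved. The ordered ground state
occupies an unknown subgraph, hubs give the empty state cheap collective
excitations, and the same hubs might keep a small magnetization alive at
every positive temperature.

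\section{The Model}
Spins $s_i\in\{0,\pm1\}$ sit on the $N$ nodes of a graph and have energy
\begin{equation}
H=-\sum_{\langle i,j\rangle}s_is_j+\Delta\sum_i s_i^2 .
\end{equation}
We write $Z$ and $\mu$ for the partition function and the Gibbs measure at
$T=1/\beta$, and set $z=e^{-\beta\Delta}$. The occupied set is
$S=\{i:s_i\neq0\}$. For node sets $A,B$, let $E(A)$ be the number of edges
inside $A$, let $E(A,B)$ be the number between $A$ and $B$, and let $n(A)$
be the number of connected components of $A$. The empty state is the only
ground state exactly when $\Delta$ exceeds the maximum subgraph density
$\Delta_N=\max_A E(A)/|A|$.

The graph is obtained by pairing half-edges uniformly at random. The
empirical law of the degrees $k_1,\dots,k_N$ converges to $P(k)$, and their
mean converges to $\langle k\rangle\in(0,\infty)$. Put
$\nu=\langle k(k-1)\rangle/\langle k\rangle$. If $\nu=\infty$ we keep
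multiple edges and discard loops. If $\nu<\infty$ we assume that the second
moment converges too, and we condition the graph to be simple. This event
has probability bounded away from zero \cite{janson}, so statements that
hold with high probability (w.h.p.) survive the conditioning. The
Erd\H{o}s-R\'enyi graph is covered by conditioning on its degrees. We call
$k_{\min}$ the smallest non-zero degree in the support of $P$, and $\bar k$
the mean of the non-zero degrees.

The fraction of nodes with a given neighborhood of fixed radius converges
in probability to the corresponding probability in a branching tree
$\mathcal T$ \cite{br}. Its root has degree law $P$, and every other node
has $X$ children, with $\mathbb P(X=k-1)=kP(k)/\langle k\rangle$ and
$\mathbb EX=\nu$. One consequence is that the neighborhood, of any fixed
radius, of a set of vanishing density has vanishing density.

Let $m_N^2=\mu[(N^{-1}\sum_is_i)^2]$. The system is \emph{paramagnetic} if
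$m_N\to0$ in probability, and \emph{ferromagnetic} if w.h.p.\ $m_N$ exceeds
a positive constant. It \emph{melts inversely} at $\Delta$ if it is
paramagnetic at all sufficiently low and all sufficiently high $T$, and
ferromagnetic at some $T$ in between.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $\nu>1$.}

\emph{(a) If $P$ has a single non-zero degree $d$, the system is
paramagnetic at all $T$ for $\Delta\ge d/2$, and ferromagnetic at all low
$T$ for $\Delta<d/2$. It never melts inversely.}

\emph{(b) If $\nu=\infty$, it is ferromagnetic for all $T>0$ and all
$\Delta$. It never melts inversely.}

\emph{(c) Let $\nu<\infty$ and let $P$ have at least two non-zero degrees.
If $k_{\min}=3$ and $\bar k\le10/3$, assume also
$\langle k^3\rangle<\infty$. Then $\Delta_N$ tends to a constant
$\Delta_0>1$, and there are $c,C,\epsilon,T_0>0$ such that for $T<T_0$ the
system is}
\begin{equation}\label{main}
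\begin{aligned}
&\text{\emph{ferromagnetic for }}\Delta\le\Delta_0+c\,Te^{-\epsilon/T},\\
&\text{\emph{paramagnetic for }}\Delta\ge\Delta_0+C\,T .
\end{aligned}
\end{equation}
\emph{The values of $\Delta$ at which it melts inversely form a non-empty
interval with lower endpoint $\Delta_0$.}
\medskip

For $\nu>1$ and $\langle k^3\rangle<\infty$, inverse melting is therefore
equivalent to heterogeneity. For $P(k)\propto k^{-\gamma}$, $k\ge k_{\min}$,
with $\gamma>2$ and $\nu>1$, it is equivalent to $\gamma>3$. Indeed, the
extra assumption in (c) holds for $\gamma>4$. For $\gamma\le4$ and
$k_{\min}=3$ it is not needed, because $(3/4)^4+(3/5)^4+(3/6)^4>1/2$ gives
$P(3)<2/3$ and hence $\bar k>10/3$.

Two standard tools will be used. The first is Ginibre's form of the
Griffiths inequalities \cite{ginibre}. Take real spins with even single-site
weights. Let $\mathcal C$ be the cone of series with non-negative
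coefficients in odd non-decreasing functions of single spins. If minus the
interaction energy lies in $\mathcal C$, then elements of $\mathcal C$ have
non-negative means and covariances. In particular, $m_N$ is non-increasing
in $\Delta$.

The second is the random-cluster representation \cite{es,gg}. A spin
configuration is supplemented by a set $\omega$ of open edges joining equal
non-zero spins, with weight
\begin{equation}\label{fk}
z^{|S|}e^{-\beta(E(S)-|\omega|)}(e^\beta-e^{-\beta})^{|\omega|}
\le z^{|S|}e^{\beta|\omega|}.
\end{equation}
The clusters of $(S,\omega)$ carry independent signs, so $N^2m_N^2$ is the
mean sum of the squared cluster sizes. Given $S$ and the other edges, an
edge inside $S$ is open with probability between $\tanh\beta$ and
$1-e^{-2\beta}$. If $\nu(1-e^{-2\beta})<1$, the clusters are thus dominated
by a percolation that is subcritical on $\mathcal T$. Hence for
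$\nu<\infty$ the system is paramagnetic at high $T$, and for $\nu\le1$ it
never orders.

\section{Role of the Spectral Radius}
We begin with a bound that holds on every graph.

\medskip\noindent\textbf{Theorem 2.} \emph{Let the eigenvalues of the
adjacency matrix $\mathsf A$ be at most $\lambda$, and define $a>0$ by
$\sum_{j\ge1}e^{-aj^2}=e^{-\beta\Delta}$. If $2a>\beta\lambda$, then for
every $h$}
\begin{equation}\label{gauss}
\mu\big[e^{h\sum_is_i}\big]\le\exp\frac{h^2N}{2(2a-\beta\lambda)} .
\end{equation}
\emph{Since $a>\beta\Delta$, this applies at every temperature when
$\Delta\ge\lambda/2$.}
\medskip

To prove it, take integer spins $\phi_i$ with single-site weight
$e^{-a\phi_i^2}$. Put $\sigma_i=\operatorname{sgn}\phi_i$, and give each
edge the interaction $(1-u)\sigma_i\sigma_j+u\phi_i\phi_j$ with
$0\le u\le1$. All these measures are normalizable because
$2a>\beta\lambda$. At $u=0$ the $\sigma_i$ have law $\mu$, by the choice
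of $a$. The functions $\phi$, $\sigma$ and $\phi-\sigma$ are odd and
non-decreasing, so
\[
\phi_i\phi_j-\sigma_i\sigma_j=(\phi_i-\sigma_i)\phi_j+\sigma_i(\phi_j-\sigma_j)
\]
lies in $\mathcal C$. By symmetry we may take $h\ge0$. The mean of
$e^{h\sum\sigma_i}$ then increases with $u$. At $u=1$ it is at most the mean
of $e^{h\sum\phi_i}$, since the difference of the two exponentials lies in
$\mathcal C$.

The measure at $u=1$ is the discrete Gaussian with matrix
$Q=2a-\beta\mathsf A$, to which a classical bound applies \cite{fp,ban}.
With $\mathbf h=(h,\dots,h)$, completing the square shows that the last mean
equals
\[
e^{\mathbf h\cdot Q^{-1}\mathbf h/2}\,
\frac{\Theta(Q^{-1}\mathbf h)}{\Theta(0)},\qquad
\Theta(x)=\sum_{\phi\in\mathbb Z^N}e^{-(\phi-x)\cdot Q(\phi-x)/2}.
\]
By Poisson summation $\Theta$ has positive Fourier coefficients, so
$\Theta(x)\le\Theta(0)$. Since $Q\ge2a-\beta\lambda$, eq.~(\ref{gauss})
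follows.

Now let $P$ have the single non-zero degree $d$, and let $\Delta\ge d/2$.
Deleting the $o(N)$ edges at nodes of degree larger than $d$ changes Gibbs
probabilities by a factor $e^{o(N)}$ and leaves $\lambda\le d$. By
(\ref{gauss}), any fixed non-zero magnetization is exponentially unlikely.
This is the first claim of Theorem 1(a).

On the $D$-dimensional cubic lattice, Theorem 2 excludes magnetic order in
the whole range $\Delta\ge D$. Earlier results valid at all temperatures
give the stronger properties of analyticity or uniqueness, but only in part
of the disordered region \cite{llp,lima}. On the Lieb lattice it confines
order to $\Delta<\sqrt2$, consistent with the window
$4/3<\Delta\lesssim1.346$ found in \cite{ay}.

\section{Sparse Subgraphs and the Ground State}
In this section and the next three, $1<\nu<\infty$. We need to know that
small sets are almost forests. An estimate of this kind is proved in
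\cite{as} for degrees with an exponential moment.

\medskip\noindent\textbf{Lemma 1.} \emph{For each $\eta\in(0,1]$ there is
$\delta>0$ such that w.h.p.\ all sets with $|A|\le\delta N$ satisfy}
\begin{equation}\label{sparse}
E(A)\le(1+\eta)|A|,\qquad E(A)+n(A)\le(1+\eta)|A|+o(N).
\end{equation}

A minimal subgraph violating the first bound has $j\le\delta N$ nodes,
$m=\lfloor(1+\eta)j\rfloor+1\le3j$ edges, and minimum degree at least two.
For small $\delta$, any $m$ prescribed pairs of half-edges are joined with
probability at most $(C_1/N)^m$. Moreover, $2m$ half-edges can be paired in
at most $(2m)^m$ ways. For any $u>0$ and $0<y\le1$, the number of ways to
choose $2m$ half-edges from $j$ nodes, at least two from each, is at most
\[
y^{-j}u^{-2m}\prod_i\big[1+y(e^{uk_i}-1-uk_i)\big].
\]
The $i$-th factor is at most $e^{yu^2k_i^2}$ if $uk_i\le1$, and at most
$e^{u^2k_i^2}$ otherwise. Choose $y=1/\Lambda$ and $u^2=\Lambda m/N$. The
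expected number of such subgraphs is then at most
\[
\big[C_2\,\Lambda^{-\eta/(1+\eta)}e^{\Lambda\tau(1/u)}\big]^m,
\qquad \tau(x)=\sup_N\frac1N\sum_{i:\,k_i>x}k_i^2 ,
\]
where $C_2$ does not depend on $\Lambda$. Convergence of the second moment
gives $\tau(x)\to0$ as $x\to\infty$. Taking $\Lambda$ large and then
$\delta$ small makes the bracket at most $1/2$ for all $j\le\delta N$. For
fixed $j$ the expectation tends to zero, because $u\to0$ and $\Lambda$ is
arbitrary. Dominated convergence of the sum over $j$ proves the first bound.

For the second, apply the first with $\eta/2$ to each component $A'$ of $A$.
It gives $E(A')+1\le(1+\eta)|A'|$, unless $A'$ contains a cycle and has
fewer than $2/\eta$ nodes. By local convergence there are $o(N)$ such
components. This proves the lemma.

Anantharam and Salez proved that, when a graph sequence and its mean degree
converge as above, $N^{-1}\max_A[E(A)-t|A|]$ tends to a non-random limit
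$\Phi(t)$ for each $t\ge0$ (Theorem 1 of \cite{as}). Put
$\Delta_0=\sup\{t:\Phi(t)>0\}$. Taking for $A$ all the non-isolated nodes
gives $\Delta_0\ge\bar k/2$.

We also have $\Delta_0>1$. If $P(1)=0$ this follows from $\bar k>2$.
Otherwise let $f$ be the generating function of $P$, and let $\xi<1$ solve
$f'(\xi)=\langle k\rangle\xi$. Up to $o(N)$, the giant component has
$(1-f(\xi))N$ nodes and $\langle k\rangle(1-\xi^2)N/2$ edges \cite{jl}. The
excess of edges is $N\int_\xi^1(\langle k\rangle x-f'(x))\,dx$, which is
positive by convexity.

Let $A^*$ be a set of maximum density. Since w.h.p.\ $\Delta_N>t$ for every
$t<\Delta_0$, Lemma 1 with $\eta<\Delta_0-1$ gives $|A^*|>\delta N$. Thus
$\Delta_N$ is bounded and $\max_A[E(A)-t|A|]\ge(\Delta_N-t)\delta N$ for
$t<\Delta_N$. It follows that $\Delta_0$ is finite and that
$\Delta_N\to\Delta_0$.

We now fix an integer $L$ such that $\kappa=1/L$ obeys
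$1+4\kappa<\Delta_0$. We take $\eta\le\kappa/2$, to be decreased once below,
and $\delta$ as in Lemma 1. By monotonicity it is enough to consider
$\Delta\ge1+4\kappa$. A configuration is called \emph{dilute} if
$|S|\le\delta N/2$, and \emph{dense} otherwise.

Dense configurations are magnetized. If no cluster has more than $\delta N$
nodes, then $|\omega|\le(1+\eta)|S|$ by (\ref{sparse}). By (\ref{fk}) and
$Z\ge1$, there is $C_3$ such that
\begin{equation}\label{dense}
\mu(\text{dense, all clusters}\le\delta N)\le
C_3^N e^{-\beta(\Delta-1-\eta)\delta N/2},
\end{equation}
and this tends to zero at low $T$. So $\mu(\text{dilute})\to0$ implies
$m_N\ge\delta/2$ w.h.p.

\section{A Microscopic Mechanism for Ordering}
At $\Delta=\Delta_0$ the empty state and the state equal to $+1$ on $A^*$
have the same energy, up to $o(N)$. We compare their excitations.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $\epsilon=\Delta_0-1$ if
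$k_{\min}\le2$, and $\epsilon=\max(\Delta_0-1,k_{\min}-\Delta_0)$ otherwise.
There is $c_0>0$ such that, for $\Delta\ge\Delta_0$,}
\begin{equation}\label{lower}
N^{-1}\log Z\ge\tfrac12c_0e^{-\beta\epsilon}-\beta(\Delta-\Delta_0)-o(1).
\end{equation}

Every $U\subset A^*$ meets at least $\Delta_N|U|$ edges inside $A^*$, since
otherwise its removal would raise the density. Hence $A^*$ contains no node
of a tree component and no node of degree one. Nor does it contain a chain
of $\ell$ nodes of degree two, where $\ell$ is fixed with
$\ell(\Delta_0-1)>1$. Let the pattern $F$ be such a chain if $k_{\min}=2$,
and a node of degree $k_{\min}$ otherwise.

When $\mathcal T$ is infinite it almost surely contains $F$. We can
therefore choose $R$, and then $W$, so that w.h.p.\ all but $\delta N/2$
nodes $v$ have two properties. The ball of radius $2R$ around $v$ has at
most $W$ nodes, and $v$ either lies in a tree component or has a copy of $F$
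in its ball of radius $R$.

At least $\delta N/2$ such nodes $v$ belong to $A^*$. The ball of radius $R$
around each of them either meets the outer boundary of $A^*$ or lies inside
$A^*$. In the second case $k_{\min}\ge3$, and the ball contains a node of
$A^*$ of degree $k_{\min}$. No node lies in more than $W$ of these balls.
With $c_0=\delta/4W$, we obtain a set $I$ of at least $c_0N$ nodes of one of
two kinds. Either they all lie outside $A^*$ and have a neighbor in it, or
$k_{\min}\ge3$ and they all lie in $A^*$ and have degree $k_{\min}$.

Start from the state equal to $+1$ on $A^*$, at $\Delta=\Delta_0$. In the
first case, filling any $U\subset I$ costs at most $(\Delta_0-1)|U|$. In the
second, emptying it costs at most $(k_{\min}-\Delta_0)|U|$. Thus
$Z\ge e^{-o(N)}(1+e^{-\beta\epsilon})^{c_0N}$. Raising $\Delta$ adds at most
$(\Delta-\Delta_0)N$ to every energy, and (\ref{lower}) follows.

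\medskip\noindent\textbf{Lemma 3.} \emph{Let $\langle k^p\rangle<\infty$
with $p\ge2$. There is $C_4$ such that the total weight $Z_{\rm dil}$ of the
dilute configurations obeys}
\begin{equation}\label{upper}
N^{-1}\log Z_{\rm dil}\le
C_4\big(e^{-\beta(\Delta-\eta)}+e^{-p\beta(\Delta-1-\eta)}\big)+o(1).
\end{equation}

Put $y=2ze^{\beta\eta}$ and $t=ye^\beta$. By (\ref{sparse}), the
configurations with a given dilute $S$ weigh at most
\[
(2z)^{|S|}e^{\beta E(S)}\le e^{o(N)}\,y^{n(S)}\,t^{|S|-n(S)} .
\]
Choose a rooted spanning tree in each component of $S$. Up to the factor
$e^{o(N)}$, $Z_{\rm dil}$ is then bounded by a sum over all rooted forests
of the graph, with weight $y$ per root and $t$ per other node.

Call a node a hub if its degree exceeds $K=1/(et)$. Give weight $t$ to each
edge. The subtrees without hubs that contain a given node then have total
weight at most $e$, by induction on the depth, because $(1+et)^K\le e$. A
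rooted forest is determined by three pieces of data:
\begin{itemize}
\item for each hub, whether it is absent, a root, or the child of a
specified neighbor;
\item for each non-hub root, the maximal subtree without hubs below it;
\item for each edge from a hub to a non-hub child, the maximal subtree
without hubs below that edge.
\end{itemize}
Ignoring their compatibility, the sum over forests is at most
\[
\prod_{i:\,k_i\le K}(1+ey)\prod_{i:\,k_i>K}(1+y+tk_i)(1+et)^{k_i}.
\]
Its logarithm is at most $eyN+(1+e)t\sum_{i:\,k_i>K}k_i$. Since
$\sum_{k>K}kP(k)\le\langle k^p\rangle(et)^{p-1}$, this proves
(\ref{upper}). The first term in (\ref{upper}) comes from isolated spins,
and the second from hubs dressed by their neighbors.

\section{Stability of the Dilute Phase}
A small occupied set might still percolate through the hubs. We show that it
does not.

\medskip\noindent\textbf{Lemma 4.} \emph{There is $T_0>0$ such that, for
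$T<T_0$, $\Delta\ge1+4\kappa$ and $x>0$, the Gibbs probability that $S$ is
dilute and has a component of at least $xN$ nodes tends to zero in
probability.}
\medskip

Hubs are now the nodes of degree larger than a constant $K$, which does not
depend on $T$. The idea is to enlarge the set of hubs to a set $B$ outside
which occupation always costs energy, and to show that long paths must often
leave $B$.

\emph{The enlarged set on the tree.} We use the recursion that Hajek
introduced for load balancing \cite{hajek,as}. Start from
$x^{(0)}_{i\to j}=0$. Put $x^{(r+1)}_{i\to j}=1$ if $i$ is a hub, and
otherwise
\begin{equation}\label{rec}
x^{(r+1)}_{i\to j}=
\Big[\sum_{l\in\partial i\setminus j}x^{(r)}_{l\to i}-\kappa\Big]_0^1 ,
\end{equation}
where $\partial i$ is the set of neighbors of $i$ and the bracket truncates
to $[0,1]$. Let $B_r$ consist of the hubs and the nodes with
$\sum_{l\in\partial i}x^{(r)}_{l\to i}>1+\kappa$. The messages are multiples
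of $\kappa$ and increase with $r$. On $\mathcal T$ each of them eventually
reaches a limit $x_{i\to j}$, and $B_r$ increases to a set $B_\infty$.

If $i\in B_\infty$ has a neighbor $j\notin B_\infty$, then $x_{i\to j}=1$.
Suppose not, so that $i$ is not a hub. Let $\alpha_i$ and $\alpha_j$ be the
sums of the messages entering $i$ and $j$ along the other edges. Then
$\alpha_i<1+\kappa$ and $x_{i\to j}\ge\alpha_i-\kappa$. Since
$\alpha_i+x_{j\to i}>1+\kappa$, we have $0<x_{j\to i}\le\alpha_j-\kappa$.
Hence
$\alpha_j+x_{i\to j}\ge\alpha_i+\alpha_j-\kappa>1+\kappa$, which contradicts
$j\notin B_\infty$.

It follows that every finite connected set $A$ disjoint from $B_\infty$
satisfies
\begin{equation}\label{closed}
E(A,B_\infty)\le1+\kappa|A| .
\end{equation}
Indeed, choose a root in $A$. The truncation at $1$ is inactive on $A$, so
each other node passes towards the root at least what it receives from its
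remaining neighbors, minus $\kappa$. The root therefore receives at least
$E(A,B_\infty)-\kappa(|A|-1)$, and this is at most $1+\kappa$.

\emph{Paths on the tree.} Let $q=\mathbb P(X\ge K)$, and let $b_j^{(r)}$ be
the probability that the message from a node to its parent is at least
$j\kappa$, with $b^{(r)}_{L+1}=0$. Such a message requires a hub, or two
non-zero inputs, or one input of size at least $(j+1)\kappa$. Therefore
\[
b_j^{(r+1)}\le q+\varphi\big(b_1^{(r)}\big)+\nu\,b_{j+1}^{(r)},\qquad
\varphi(b)=\mathbb E\min(Xb,X^2b^2).
\]
By dominated convergence, $\varphi(b)=o(b)$ as $b\to0$. Define $a_{L+1}=0$
and $a_j=2+\nu a_{j+1}$. For large $K$ we have $\varphi(a_1q)\le q$, and
induction on $r$ gives $b_j^{(r)}\le a_jq$.

Mark an interior node of a path if it is a hub or receives a non-zero
message from outside the path. Along unmarked nodes a positive message drops
by $\kappa$ at each step. So the last of $L+1$ consecutive unmarked nodes
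receives at most $1$ in total, and is not in $B_\infty$. In the expected
number of paths from the root, each interior node contributes a factor
$\nu$. If the node is required to be marked, it contributes at most
\[
\nu_*=\mathbb E[X\mathbf 1_{X\ge K}]+\mathbb E[X\min(1,a_1qX)],
\]
because different side branches are independent. Note that $\nu_*\to0$ as
$K\to\infty$.

Consider the paths $\pi$ from the root with $j(L+1)$ interior nodes, and
split these nodes into $j$ blocks. Each block contains a mark or a node
outside $B_\infty$. For $0<\theta\le1$ this gives
\begin{equation}\label{paths}
\mathbb E\sum_\pi\theta^{|\pi\setminus B_\infty|}\le
\langle k\rangle\big[(L+1)\nu^L\nu_*+\theta\nu^{L+1}\big]^j
\le\langle k\rangle2^{-j},
\end{equation}
once $K$ is fixed large enough and $\theta\le\nu^{-L-1}/4$.

\emph{The enlarged set on the graph.} Define $B_r$ on the finite graph by
the same recursion. Call a node bad if it belongs to a connected set $A$,
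disjoint from $B_r$, with $|A|\le2KL$ and $E(A,B_r)>1+\kappa|A|$. This is a
local property, so the fraction of bad nodes tends to a limit $\zeta_r$. By
(\ref{closed}), $\zeta_r\to0$ as $r\to\infty$.

Let $D$ be disjoint from $B_r$, with $|D|\le\delta N$. Take a spanning
forest of $D$ and repeatedly detach a lowest subtree with at least $2L$
nodes. This cuts $D$ into at most $n(D)+\kappa|D|/2$ connected pieces, each
with at most $2KL$ nodes. A piece that violates $E(A,B_r)\le1+\kappa|A|$
consists of bad nodes, which have degree at most $K$. Summing over the
pieces and using (\ref{sparse}) with $\eta\le\kappa/2$, we find
\begin{equation}\label{D}
E(D)+E(D,B_r)\le(1+2\kappa)|D|+K\zeta_rN+o(N).
\end{equation}

Start from $B=B_r$. As long as some set $U$ outside $B$, with
$|U|\le\delta N/2$, violates
\begin{equation}\label{cost}
E(U)+E(U,B)\le(1+3\kappa)|U| ,
\end{equation}
add it to $B$. At every stage $D=B\setminus B_r$ obeys
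$E(D)+E(D,B_r)\ge(1+3\kappa)|D|$. By (\ref{D}), $|D|\le\delta N$ then
implies $|D|\le LK\zeta_rN+o(N)$, which is less than $\delta N/2$ for large
$r$. By induction this bound holds at every stage. The process thus ends
with a set $B$ that satisfies (\ref{cost}) and exceeds $B_r$ by a density at
most $LK\zeta_r+o(1)$.

\emph{A Peierls estimate.} Let $A$ be disjoint from $B$, and suppose that
$S$ is dilute and contains $A$. Let $U$ be the union of the components of
$S\setminus B$ that meet $A$. By (\ref{cost}), emptying $U$ lowers the
energy by at least $\kappa|U|$. A given $U$ thus occurs with probability at
most $w^{|U|}$, where $w=2e^{-\beta\kappa}$. A node lies in at most $(eK)^l$
connected sets of $l$ non-hubs. Write $w^{|U|}\le w^{|A|/2}w^{|U|/2}$ and
sum over the components. If $eK\sqrt w\le1/2$, we get
\[
\mu(\text{dilute},\,A\subset S)\le
w^{|A|/2}\Big[1+\sum_{l\ge1}(eK\sqrt w)^l\Big]^{|A|}
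\le(2\sqrt w)^{|A|}.
\]
Choose $T_0$ so small that this condition holds and that $\theta=2\sqrt w$
is admissible in (\ref{paths}).

The probability that $S$ is dilute and contains a path with $j(L+1)$
interior nodes starting at $v$ is at most
$\min(1,\sum_\pi\theta^{|\pi\setminus B|})$. Average this over $v$, let
$N\to\infty$, and then let $r\to\infty$. The nodes near $B\setminus B_r$
have vanishing density. For the others, local convergence and
$B_r\subset B_\infty$ bound the average by (\ref{paths}). Finally, every
node in a component of $S$ of size at least $xN$ starts such a path, except
for the $o(N)$ nodes whose ball of the corresponding radius has $xN$ nodes
or more. The probability in Lemma 4 is therefore at most
$\langle k\rangle2^{-j}/x+o(1)$. Since $j$ is arbitrary, the lemma is proved.

\section{The Low Temperature Phase Diagram}
We can now prove Theorem 1(c). Take $p=3$ if $\langle k^3\rangle<\infty$,
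and $p=2$ otherwise. The excitations of the ordered state are the cheaper
ones, in the sense that
\begin{equation}\label{gap}
\epsilon<\min\{\Delta_0,\;p(\Delta_0-1)\}.
\end{equation}
This is clear for $\epsilon=\Delta_0-1$. It remains to consider
$\epsilon=k_{\min}-\Delta_0$ with $k_{\min}\ge3$. Heterogeneity gives
$2\Delta_0\ge\bar k>k_{\min}$, and hence $\epsilon<\Delta_0$. The other
inequality reads $(p+1)\Delta_0>k_{\min}+p$. It follows from
$2\Delta_0>k_{\min}$ when $p=3$ or $k_{\min}\ge4$. For $p=2$ and
$k_{\min}=3$ it follows from $\bar k>10/3$.

Choose $\eta$ so small that (\ref{gap}) remains true with $\Delta_0-\eta$ in
place of $\Delta_0$ on the right. For $\Delta\ge\Delta_0$ and low $T$, the
bound (\ref{upper}) is then below $c_0e^{-\beta\epsilon}/8+o(1)$. If also
$\beta(\Delta-\Delta_0)\le c_0e^{-\beta\epsilon}/4$, comparison with
(\ref{lower}) gives $Z_{\rm dil}/Z\to0$. By (\ref{dense}) the system is
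ferromagnetic, and by monotonicity it remains so at smaller $\Delta$. This
is the first line of (\ref{main}).

For $\Delta>\Delta_N$, every dense configuration has energy at least
$(\Delta-\Delta_N)\delta N/2$. Hence
\[
\mu(\text{dense})\le3^Ne^{-\beta(\Delta-\Delta_N)\delta N/2},
\]
which tends to zero when $\Delta\ge\Delta_0+4T/\delta$. Lemma 4 then shows
that all clusters have size $o(N)$. This is the second line of (\ref{main}).

So there is no inverse melting for $\Delta\le\Delta_0$. For each
$\Delta>\Delta_0$ the system is paramagnetic at both low and high $T$, and it
melts inversely if it orders at some $T$. These values of $\Delta$ form an
interval by monotonicity, and the interval is non-empty by (\ref{main}). We
call its upper endpoint $\Delta_{\max}$.

The same estimates complete Theorem 1(a). For
$1+4\kappa\le\Delta<\Delta_0$, the state equal to $+1$ on $A^*$ gives
$N^{-1}\log Z\ge\beta(\Delta_0-\Delta)\delta-o(1)$. This exceeds
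(\ref{upper}) at low $T$, and $\Delta_0\ge d/2$.

The low temperature transition is discontinuous in the following sense. For
$T<T_0$ and $\Delta\ge1+4\kappa$, eq.~(\ref{dense}) and Lemma 4 show that
the largest cluster has either $o(N)$ nodes or more than $\delta N$ nodes,
with $\delta$ independent of $T$.

\section{Role of Hubs and Degree Correlations}
A comparison with percolation gives an explicit part of the ordered region.
Adding a node to $S$ multiplies the Ising partition function on $S$ by at
least $2$. Whatever the occupation of the other nodes, a node is therefore
occupied with probability at least $\rho=2z/(1+2z)$. The clusters thus
dominate independent percolation with site probability $\rho$ and bond
probability $\tanh\beta$.

Given its degrees, the percolated graph is again a uniform pairing
\cite{fount,br}, and its branching ratio is $\nu\rho\tanh\beta$. It has a
giant component when this ratio exceeds one, even if the ratio is infinite
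\cite{br}. The system is therefore ferromagnetic whenever
\begin{equation}\label{perc}
e^{\Delta/T}<2\big(\nu\tanh(1/T)-1\big).
\end{equation}
For $\nu=\infty$ this proves Theorem 1(b). In this ensemble, the reentrance
seen in \cite{source} for $\gamma=2.5$ and $3$ at $N=10^4$ cannot persist as
a transition to a paramagnet when $N\to\infty$. For large finite $\nu$,
eq.~(\ref{perc}) reduces to the Curie-Weiss critical line of \cite{source},
which thus becomes a rigorous inner bound.

Degree correlations \cite{newman} can be included. Let the degrees take at
least two values in $\{2,\dots,K\}$, each on a positive fraction of the
nodes. Prescribe the number of edges between degrees $k$ and $k'$,
asymptotically proportional to $N\,M(k,k')$, with $M$ symmetric and
irreducible. Pair the half-edges uniformly subject to these numbers, and
erase loops and repeated edges.

\medskip\noindent\textbf{Theorem 3.} \emph{The conclusions of Theorem 1(c)
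hold for every such $M$, assortative or disassortative.}
\medskip

Only a few steps change. The local limit is now a multitype tree, in which
the degrees along a ray form an irreducible Markov chain. By symmetry within
each degree class, $m\le3\delta N$ prescribed pairs still appear with
probability at most $(C_1/N)^m$. So Lemma 1 holds, and
$\Delta_N\to\Delta_0\ge\langle k\rangle/2>1$. There are no hubs at low $T$,
so the second term of (\ref{upper}) is absent. In Lemma 4 we can take
$B=\emptyset$, and there are at most $K^\ell$ paths of length $\ell$ from a
node. The high temperature condition becomes $K(1-e^{-2\beta})<1$.

In Lemma 2, let $F$ be two adjacent nodes of different degrees together with
their neighbors. We obtain either $c_0N$ boundary nodes as before, or $c_0N$
nodes whose degree inside $A^*$ differs by at least $1/2$ from its mean
$2\Delta_N$. In the latter case the deviations below the mean add up to at
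least $c_0N/4$, and each is at most $K$. So at least $c_0N/8K$ nodes have
inner degree at most $2\Delta_N-c_0/8$. Emptying them gives (\ref{lower}),
with a smaller prefactor and with
$\epsilon=\max(\Delta_0-1,\Delta_0-c_0/16)<\Delta_0$. Having fixed this
$\epsilon$, we decrease $\eta$ below $\Delta_0-\epsilon$ and conclude as
before.

Correlations do control the relative width of the window. Insert a node of
degree two in every edge of a random $K$-regular graph. The result is fully
disassortative. It has $\Delta_0\le2$, since every edge has an end of degree
two, and $\lambda=\sqrt{2K}$. Percolation on it reduces to percolation on
the regular graph with bond probability $\rho\tanh^2\beta$. Thus
(\ref{perc}) holds with $\sqrt{K-1}$ in place of $\nu$. Taking
$T=\sqrt{K-1}/3$ and using Theorem 2, we find for large $K$
\begin{equation}
0.46\sqrt K\le\Delta_{\max}\le0.71\sqrt K,\qquad
\Delta_{\max}/\Delta_0\ge0.23\sqrt K .
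\end{equation}
In the uncorrelated graph with the same degrees, the nodes of degree $K$
span a subgraph of density $K/4+o(1)$, while $\lambda\le K$. There
$\Delta_{\max}/\Delta_0\le2$.

\section{Conclusions}
On supercritical random graphs with a finite third moment, the BC
ferromagnet melts inversely exactly when the non-zero degrees are not all
equal. On scale-free graphs it does so exactly when $\gamma>3$. The
reentrant window opens at the maximum subgraph density and cannot extend
beyond half the spectral radius. Disassortative mixing is not required, but
it can make the ratio of the two ends of the window arbitrarily large.

One class of uncorrelated graphs is left undecided, namely those with
$k_{\min}=3$, $\bar k\le10/3$, finite second moment and infinite third
moment. For them the inequality (\ref{gap}) can fail, because dressed hubs
may be cheaper than the single-spin excitations of the ordered state. We
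have also not determined $\Delta_{\max}$ exactly, nor shown that the ordered
temperatures at fixed $\Delta$ form a single interval.

\end{document}
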